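# The presentation of the mixed braid group, by cutting the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lambropoulou's presentation of the group $B_{m,n}$ of braids with $m$ fixed and $n$ moving strands. We cut the plane along a ray from each fixed point and count the moving points that lie on the cuts. The generators and relations are then read off from the configurations with zero, one and two such points. The proof needs no pure braid groups, no induction on the number of strands, and no manipulation of words.

## 1. The theorem and its earlier proofs

Let $s_1,\dots,s_{N-1}$ be the standard generators of Artin's braid group $B_N$. For $m,n\ge1$, the subgroup $B_{m,n}\le B_{m+n}$ consists of the braids whose first $m$ strands return to their starting positions and form the trivial braid when the last $n$ strands are deleted. Put
$$
a_i=(s_m\cdots s_{i+1})\,s_i^2\,(s_m\cdots s_{i+1})^{-1}\quad(1\le i\le m),\qquad \sigma_k=s_{m+k}\quad(1\le k\le n-1),
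$$
and write $[g,h]=ghg^{-1}h^{-1}$.

**Theorem** (Lambropoulou [L, Theorem 3 and the end of §5]). *The group $B_{m,n}$ has the presentation with generators $a_1,\dots,a_m,\sigma_1,\dots,\sigma_{n-1}$ and the following relations, for all indices for which they make sense:*
$$
\begin{aligned}
&\text{(R1)}\quad [\sigma_k,\sigma_l]=1\ \ (|k-l|\ge2),\qquad \sigma_k\sigma_{k+1}\sigma_k=\sigma_{k+1}\sigma_k\sigma_{k+1};\\
&\text{(R2)}\quad [a_i,\sigma_k]=1\ \ (k\ge2);\\
&\text{(R3)}\quad [a_i,\sigma_1a_i\sigma_1]=1;\\
&\text{(R4)}\quad [a_i,\sigma_1a_r\sigma_1^{-1}]=1\ \ (r<i).
\end{aligned}
$$
*No proper subset of these generators generates $B_{m,n}$.*

**Earlier work.** According to [L], Sossinsky [S] conjectured this presentation, and Leeves found a presentation in 1993 but published no proof. Vershinin [V] studied the same groups through configuration spaces and decomposed their pure subgroups into iterated semidirect products of free groups. I know [S] and [V] only through the accounts in [L] and [Ba]. The two proofs I compare with are the following.

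- Lambropoulou [L] presents the pure subgroup by Artin's combing and extends it by the symmetric group. This gives twelve families of relations, which three rounds of Tietze transformations reduce to (R1)–(R4).
- Bellingeri [Be] gives the simplest earlier argument known to me. It follows Morita's proof of Artin's presentation and applies to all surfaces. It is an induction on $n$. In the abstractly presented group, a list of conjugation identities shows that the loops of the last strand generate a normal subgroup of a suitable subgroup. This normal subgroup is compared with a free group, and the five lemma and a coset enumeration complete the step.

**What is new.** The theorem is not new; the contribution is its proof. Both arguments above separate the moving strands one at a time. Doing so creates auxiliary generators and conjugation relations, and most of the work goes into deriving those relations from (R1)–(R4).

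We never introduce these generators and relations. We use a decomposition of the configuration space whose pieces give the final presentation directly:

| Moving points on the cuts | Contribution |
|---|---|
| none | the generators $\sigma_k$ and (R1) |
| one, on cut $i$ | the generator $a_i$ and (R2) |
| two, both on cut $i$ | one relation (R3) |
| two, on cuts $r<i$ | one relation (R4) |
| three or more | nothing |

It is well known that (R3) and (R4) *hold* because certain pairs of loops are disjoint; see [Be]. Our observation is that the same pairs of loops show that the relations *suffice*.

Reading a braid presentation from strata of codimension one and two is an idea of Fox and Neuwirth [FoN]. Their cells have been extended, for homology calculations, to surfaces cut along arcs [Bi] and to punctured planes [H]. Our decomposition is much coarser than these cell structures, which is why nothing has to be simplified afterwards.

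## 2. Standard tools

Let $C_n(U)$ be the space of $n$-element subsets of $U$, so that $C_0(U)$ is a point. We identify a real number $x$ with $(x,0)\in\mathbb R^2$, and we compose paths from left to right.

**(A) Artin's presentation** [A, FoN]. The group $\pi_1(C_N(\mathbb R^2),\{1,\dots,N\})$ is $B_N$. Its generators $s_j$ exchange $j$ and $j+1$ by a counterclockwise half-turn, and the braid relations are defining relations.

**(B) The Fadell–Neuwirth bundle** [FaN]. Let $E$ be the space of pairs $(P,Q)$ of disjoint subsets of the plane with $|P|=m$ and $|Q|=n$. The map $E\to C_m(\mathbb R^2)$, $(P,Q)\mapsto P$, is a fibre bundle.

The other two tools concern an arbitrary connected smooth manifold $M$. Submanifolds are assumed to be closed as subsets.

**(C) Van Kampen's theorem, in HNN form.** Let $W_1,\dots,W_m\subset M$ be disjoint, connected, two-sided hypersurfaces with connected complement $U$. Let $t_i$ be a loop at the base point of $U$ that meets their union just once, transversally, at $w_i\in W_i$. Given a loop $g$ in $W_i$ based at $w_i$, push it off $W_i$ to the side from which $t_i$ arrives, and to the side by which $t_i$ leaves. Join these two copies to the base point along the corresponding halves of $t_i$, obtaining $g^-,g^+\in\pi_1U$. Then $\pi_1M$ is obtained from $\pi_1U$ by adjoining the generators $t_i$ and the relations
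$$g^-t_i=t_i\,g^+,$$
where $g$ runs through a generating set of $\pi_1(W_i,w_i)$.

This is van Kampen's theorem for attaching the collars $W_i\times[-1,1]$ along their two ends.

**(D) General position.** Let $Z\subset M$ be a submanifold of codimension $d\ge2$. The map $\pi_1(M\setminus Z)\to\pi_1M$ is onto, and it is an isomorphism if $d\ge3$. If $d=2$, choose for each component of $Z$ a map of a disc into $M$ that meets $Z$ just once, transversally, at an interior point mapped to that component. The boundaries of these discs normally generate the kernel.

Indeed, generic loops miss $Z$, and so do generic homotopies if $d\ge3$. If $d=2$, a generic null-homotopy meets $Z$ in finitely many points, so its boundary is a product of conjugates of small normal circles. Up to orientation, all normal circles of one component are freely homotopic in $M\setminus Z$ to the boundary of the chosen disc.

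## 3. Proof of the theorem

Let $S=\mathbb R^2\setminus\{1,\dots,m\}$ and $X=C_n(S)$. Put $q_k=m+k$, and take $\{q_1,\dots,q_n\}$ as the base point of $X$.

### Step 1. The group is $\pi_1X$

The covering $E\to C_{m+n}(\mathbb R^2)$, $(P,Q)\mapsto P\cup Q$, identifies $\pi_1E$ with the group of braids whose permutation preserves $\{1,\dots,m\}$. The bundle (B) has fibre $X$, and on $\pi_1$ it deletes the last $n$ strands. It has a section: take $Q=\{\mu+1,\dots,\mu+n\}$, where $\mu$ is the largest abscissa of a point of $P$. The homotopy exact sequence therefore identifies $\pi_1X$ with the kernel of deletion, which is $B_{m,n}$.

We need notation for some paths in $S$. Put $p=m+\frac12$. For $x\ge x'\ge p$ and a radius $0<\rho<\frac12$, define the path $\lambda_i(x,x')$ as follows.

1. From $x$, follow the upper semicircle with diameter $[i,x]$ until the distance to $i$ is $\rho$.
2. Go counterclockwise around $i$ at distance $\rho$, passing once beneath $i$, as far as the upper semicircle with diameter $[i,x']$.
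3. Follow that semicircle to $x'$.

The homotopy class of this path does not depend on $\rho$.

In $\pi_1X$, the element $\sigma_k$ is the counterclockwise half-turn of $q_k$ and $q_{k+1}$. The element $a_i$ moves $q_1$ around the lasso $\lambda_i(q_1,q_1)$: the word $s_m\cdots s_{i+1}$ carries this point to the left above $m,\dots,i+1$, then $s_i^2$ takes it around $i$, and the rest of the word brings it back. From now on, $\sigma_k$ and $a_i$ denote these particular loops.

### Step 2. Cut the plane

The *cuts* are the downward rays $L_i=\{(i,y):y<0\}$ for $1\le i\le m$. They are closed in $S$. Let $D$ be their complement in $S$, and let $X_d\subset X$ be the set of configurations with exactly $d$ points on the cuts.

The set $X_0\cup\dots\cup X_d$ is open in $X$. Within it, $X_d$ is a closed submanifold of codimension $d$, defined locally by fixing the abscissae of $d$ points. Removing the strata with $d\ge3$ in decreasing order of $d$ and applying (D), we get
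$$B_{m,n}=\pi_1(X_0\cup X_1\cup X_2).$$

We have $X_0=C_n(D)$. The inclusion $C_n(D)\subset C_n(\mathbb R^2)$ is a homotopy equivalence, because translating configurations upwards deformation retracts both spaces onto the configurations in the half-plane $y\ge1$. So (A) gives
$$\pi_1X_0=\langle\sigma_1,\dots,\sigma_{n-1}\mid \text{(R1)}\rangle .$$

### Step 3. One point on the cuts

Put $Y=X_0\cup X_1$. The components of $X_1$ are the two-sided hypersurfaces
$$W_i=L_i\times C_{n-1}(D),\qquad 1\le i\le m.$$
The loop $a_i$ meets $X_1$ just once, transversally, in $W_i$.

By (A) and the retraction in Step 2, $\pi_1W_i$ is generated by the half-turns $g_k$ of $q_k$ and $q_{k+1}$, for $2\le k\le n-1$. These take place in the half-plane $x\ge q_2$, while the lasso of $a_i$ lies in $x\le q_1$. Sliding the first point to $q_1$ along either half of the lasso therefore does not disturb them, so $g_k^-=g_k^+=\sigma_k$. By (C),
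$$\pi_1Y=\langle a_1,\dots,a_m,\sigma_1,\dots,\sigma_{n-1}\mid\text{(R1), (R2)}\rangle .$$
If $n=1$, then $X=Y$ and the presentation is proved.

### Step 4. Two points on the cuts

Let $n\ge2$. The space $X_2$ has one component $Z_{r,i}$ for each pair $r\le i$:
$$Z_{r,i}=L_r\times L_i\times C_{n-2}(D)\quad(r<i),\qquad Z_{i,i}=C_2(L_i)\times C_{n-2}(D).$$
By (D), we obtain $B_{m,n}$ from $\pi_1Y$ by adding one relation for each such pair. To find that relation, we need only one transverse disc.

*The disc.* Let $\alpha=\lambda_i(q_1,q_1)$, drawn with radius $\frac14$. Let $u$ be the upper semicircle from $q_2$ to $p$, and let $v$ be the lower semicircle from $p$ to $q_2$. Using radius $\frac13$, define a loop at $q_2$ by
$$
\beta=\begin{cases}\lambda_r(q_2,q_2)&\text{if }r<i,\\ \lambda_i(q_2,p)\,v&\text{if }r=i.\end{cases}
$$
The loops $\alpha$ and $\beta$ are disjoint. If $r<i$, the semicircle of $\beta$ passes over all of $\alpha$. If $r=i$, then $\beta$ encloses $\alpha$: it goes out above $\alpha$, rounds $i$ on a larger circle, comes back below $\alpha$, and passes beneath $q_1$.

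We can therefore define
$$F:[0,1]^2\to Y\cup X_2,\qquad F(s,t)=\{\alpha(s),\beta(t),q_3,\dots,q_n\}.$$
Each of $\alpha$ and $\beta$ meets the cuts just once, transversally, in $L_i$ and $L_r$ respectively. Hence $F$ meets $X_2$ just once, transversally, in $Z_{r,i}$. Reading around the boundary of the square, the relation to be added is
$$[a_i,b]=1,\tag{1}$$
where $b\in\pi_1Y$ is the class of the motion of $q_2$ around $\beta$.

*The element $b$.* In $S\setminus\{q_1,q_3,\dots,q_n\}$ we have
$$
\beta\simeq\begin{cases}u\,\lambda_r(p,p)\,u^{-1}&\text{if }r<i,\\ u\,\lambda_i(p,p)\,v&\text{if }r=i.\end{cases}\tag{2}
$$
To see this, note that all omitted points lie on the horizontal axis and that the two open half-planes are convex. In each case, both loops leave $q_2$ upwards and then cross the axis through the same gaps in the same order: just left of $r$, just right of $r$, and, if $r=i$, at $p$.

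Only one point moves during the homotopy (2), so at most one point is ever on a cut. Thus (2) gives a homotopy *in $Y$*.

The configurations contained in the real ray $(m,\infty)$ form a contractible subset of $X_0$. We may use this whole subset as the base point, and then each factor on the right of (2) has its own class in $\pi_1Y$.

- The motion along $u$ exchanges the two leftmost moving points counterclockwise, away from the cuts. So does the motion along $v$. Each has class $\sigma_1$.
- The motion along $\lambda_r(p,p)$ takes the leftmost moving point around $r$. Slide the pair $(p,q_1)$ along the axis to $(q_1,q_2)$, letting the lasso follow the first point. This deforms the motion, within $Y$, to $a_r$.

Consequently $b=\sigma_1a_r\sigma_1^{-1}$ if $r<i$, and $b=\sigma_1a_i\sigma_1$ if $r=i$. The relations (1) are exactly (R4) and (R3). This proves the presentation.

### Step 5. Irredundancy

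The relations preserve the exponent sum of $a_i$. This sum defines a homomorphism to $\mathbb Z$ that is nonzero on $a_i$ and zero on every other generator. So $a_i$ cannot be omitted.

Every generator other than $\sigma_k$ induces a permutation that preserves $\{q_1,\dots,q_k\}$, and $\sigma_k$ does not. So $\sigma_k$ cannot be omitted. ∎
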